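\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{latexsym}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{Defn}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Example}[thm]{Example}
\newenvironment{defn}{\begin{Defn}\rm}{\end{Defn}}
\newenvironment{example}{\begin{Example}\rm}{\end{Example}}
\newenvironment{rem}{\begin{Remark}\rm}{\end{Remark}}
\newenvironment{proof}{{\noindent\bf Proof.}}%
 {\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newcommand{\Punkt}{\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newcommand{\ve}{\varepsilon}
\newcommand{\mto}{\mapsto}
\newcommand{\sub}{\subseteq}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bS}{{\mathbb S}}
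\newcommand{\cg}{{\mathfrak g}}
\newcommand{\ch}{{\mathfrak h}}
\newcommand{\cf}{{\mathfrak f}}
\newcommand{\ck}{{\mathfrak k}}
\newcommand{\cn}{{\mathfrak n}}
\newcommand{\cz}{{\mathfrak z}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cB}{{\mathcal B}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Diff}{Diff}
\begin{document}
\begin{center}
{\Large\bf The theorems of Ado and Poincar\'e--Birkhoff--Witt\\[2mm]
for locally convex Lie algebras}\vspace{5mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}\noindent
We determine which locally convex Lie algebras $\cg$ embed in a locally convex
associative algebra with jointly continuous multiplication.
The criterion is an explicit estimate for iterated brackets.
It is equivalent to a topological Poincar\'e--Birkhoff--Witt theorem,
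and also to the integrability of a certain current algebra over~$\cg$
to an analytic Lie group.
It holds for the Lie algebra of every real or complex analytic Lie group.
By contrast, every continuous homomorphism from the smooth vector fields on a compact
manifold to a Hausdorff topological algebra, locally convex or not, is zero.
These results answer K.-H. Neeb's question about algebra topologies on enveloping algebras.
We also show that embeddability of a Fr\'echet--Lie algebra is not a Borel condition
on its seminorms.\vspace{3mm}
\end{abstract}
{\footnotesize {\em Classification}: 17B65 (Primary);
17B35, 17B66, 22E65, 46H05, 46M05}\\[6mm]
{\bf Introduction and statement of results}\\[2mm]
Every real or complex Lie algebra $\cg$ is a Lie subalgebra of an associative algebra,
by the Poincar\'e--Birkhoff--Witt theorem. By Ado's theorem, the latter can be chosen
finite-dimensional if so is~$\cg$. We study the corresponding question in the locally convex
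category. Call a Hausdorff locally convex Lie algebra \emph{embeddable}
if it is isomorphic, as a topological Lie algebra, to a Lie subalgebra
of a Hausdorff locally convex associative algebra with jointly continuous multiplication.

Pestov~\cite{Pes} proposed the study of the universal locally convex algebra over~$\cg$,
with a view to the integration of~$\cg$ to a Lie group.
Neeb \cite[Problem VIII.5]{Nee} asked whether the enveloping algebra $U(\cg)$ has a natural
topology making both its multiplication and the map $\cg\to U(\cg)$ continuous,
and whether the direct sum topology makes tensor algebras topological algebras.
Gl\"ockner~\cite{Glo} settled the second question: it does so precisely for the spaces on which
each sequence of continuous seminorms has an upper bound, up to constant factors.
For the first question this yields a sufficient condition, but one which no
non-normable Fr\'echet space satisfies.
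Hausdorff algebra topologies on $U(\cg)$ are also known for Lie algebras with asymptotic estimates
(Esposito, Stapor and Waldmann~\cite{ESW}) and for projective limits of finite-dimensional
Lie algebras (Hofmann and Kramer~\cite{HK}).\footnote{For a Poincar\'e--Birkhoff--Witt theorem
concerning only the topological vector space structure inherited from the direct sum,
see \cite[Appendix B]{SS}.}

We give a condition which is necessary and sufficient. Write $[x_1]:=x_1$ and
$[x_1,\ldots,x_n]:=[x_1,[x_2,\ldots,x_n]]$.
A continuous seminorm $p$ on~$\cg$ will be called \emph{admissible}
if there are continuous seminorms $q_1,q_2,\ldots$ on~$\cg$ such that
\begin{equation}\label{adm}
p([x_{\sigma(1)},\ldots,x_{\sigma(n)}])\;\leq\; q_1(x_1)\,q_2(x_2)\cdots q_n(x_n)
\end{equation}
for all $n\in\N$, all $x_1,\ldots,x_n\in\cg$ and all permutations $\sigma$ of $\{1,\ldots,n\}$.
Give $U(\cg)$ and the symmetric algebra $S(\cg)$ the finest locally convex topologies
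for which the multiplication and the inclusion of~$\cg$ are continuous.
These are described by seminorms in Section~\ref{secten}.

\medskip\noindent
{\bf Theorem A.}
{\em For a Hausdorff locally convex Lie algebra $\cg$, the following are equivalent:
\begin{itemize}
\item[\rm(a)] $\cg$ is embeddable.
\item[\rm(b)] Every continuous seminorm on $\cg$ is admissible.
\item[\rm(c)] The symmetrization map $S(\cg)\to U(\cg)$ is an isomorphism of topological vector spaces.
\end{itemize}
In this case, $U(\cg)$ is Hausdorff and contains $\cg$ as a complemented topological vector subspace.
If $\cg$ is embeddable and metrizable, then it embeds in a complete metrizable locally convex algebra.}

\medskip
For arbitrary~$\cg$, the admissible seminorms are exactly those which extend continuously to $U(\cg)$,
and $U(\cg)$ is Hausdorff if and only if they separate points (Proposition~\ref{general}).

Our second result shows that embeddability is a matter of analyticity.
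Let $\Lambda$ be the commutative algebra without unit generated by $\ve_1,\ve_2,\ldots$ subject to $\ve_i^2=0$.
Let $\cg[\ve]:=\cg\otimes\Lambda$ be the associated current algebra,
with the topology defined in~(\ref{curtop}) below.

\medskip\noindent
{\bf Theorem B.}
{\em The Lie algebra of every real or complex analytic Lie group modelled on a locally convex space
is embeddable. Moreover, a Hausdorff locally convex Lie algebra $\cg$ is embeddable if and only if
$\cg[\ve]$ is the Lie algebra of an analytic Lie group.}

\medskip
No completeness, regularity or exponential function is assumed.
The first assertion also holds for local groups, and hence whenever the
Baker--Campbell--Hausdorff series defines an analytic multiplication near~$0$.
For smooth Lie groups it fails, even if local convexity of the algebra is given up.
Let $\cV(M)$ be the Lie algebra of smooth vector fields on a manifold~$M$,
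with the compact-open $C^\infty$-topology.
A subalgebra is \emph{transitive} if its values span each tangent space.

\medskip\noindent
{\bf Theorem C.}
{\em Let $M$ be a compact smooth manifold of positive dimension.
\begin{itemize}
\item[\rm(a)] Every continuous Lie algebra homomorphism from $\cV(M)$ to a Hausdorff
topological associative algebra is zero.
\item[\rm(b)] A transitive Lie subalgebra of $\cV(M)$, with the induced topology,
is embeddable if and only if it has finite dimension.
\end{itemize}}

Thus $U(\cV(M))$ has no Hausdorff vector topology with the properties that Neeb asked for.
Theorems~B and~C also show that every smooth homomorphism from $\Diff(M)_0$
to an analytic Lie group is trivial (Corollary~\ref{diff}).
The closest earlier results are Milnor's observation that $\Diff(M)$ is not analytic \cite[\S9]{Mil},
and the theorems of Pressley and Segal \cite[\S3.3]{PS} and Lempert~\cite{Lem}
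on the non-existence of complexifications.
Part~(b) should be compared with Omori's theorem on transitive actions of Banach--Lie groups~\cite{Omo}.

In Theorem~C, the obstruction is that each bracket loses a further derivative.
One might therefore hope to replace the sequence in~(\ref{adm}) with the following weaker
requirement, in which $p$, $q$ and $r$ are continuous seminorms:
\begin{equation}\label{oneslot}
(\forall p)(\exists q)(\forall n)(\exists r)(\forall j\leq n)\quad
p([x_1,\ldots,x_n])\leq q(x_j)\prod_{i\neq j}r(x_i)\;\;\mbox{on $\cg^n$}.
\end{equation}
This is not possible. In fact, even for Fr\'echet--Lie algebras no Borel condition will do.

\medskip\noindent
{\bf Theorem D.}
{\em There are a metabelian Lie algebra $\ch$ with a countable basis and,
for each tree $T$ on~$\N$, a sequence of weighted $\ell^1$-norms on~$\ch$, with weights
depending continuously on~$T$, such that the completions $\cg_T$ have the following properties:
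\begin{itemize}
\item[\rm(a)] Each $\cg_T$ is a Fr\'echet--Lie algebra which satisfies {\rm(\ref{oneslot})}.
\item[\rm(b)] $\cg_T$ is embeddable if and only if $T$ has an infinite branch.
\end{itemize}
Hence the systems of weights on $\ch$ which define an embeddable Lie algebra do not form a Borel set.}

\medskip
Examples are collected in Section~\ref{secexs}. We find there that central extensions preserve
embeddability, and that among the Beurling classes of vector fields on the circle,
smoothness is exactly the borderline.

Two matters are not decided here. The algebras we construct need not have an open unit group,
so we do not characterize the Lie subalgebras of continuous inverse algebras (cf.\ \cite[Section VIII]{Nee}).
Nor do we know whether each embeddable Lie algebra is itself contained in the Lie algebra of an analytic Lie group.

\section{Notational conventions}
The ground field is $\K\in\{\R,\C\}$, and $\N:=\{1,2,\ldots\}$.
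In this article, a \emph{topological algebra} is an associative unital algebra with a vector topology
for which the multiplication is jointly continuous.
If the topology is locally convex, we speak of a \emph{locally convex algebra}.
Submultiplicative seminorms are not required, and algebras need not be Hausdorff.
A \emph{locally convex Lie algebra} is always Hausdorff and has a jointly continuous bracket.
For seminorms $p$ and~$q$, the notation $p\preceq q$ means that $p$ is bounded by a constant multiple of~$q$.
Manifolds have no boundary.

Smooth maps and Lie groups are as in \cite{GN}, \cite{Mil} and~\cite{Nee}.
A map between open subsets of complex locally convex spaces is \emph{complex analytic}
if it is continuous and locally the pointwise sum of a series of continuous homogeneous polynomials.
A map is \emph{real analytic} if it extends to a complex analytic map between open subsets
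of the complexifications. Analytic maps are smooth, and compositions of analytic maps are analytic.

By the Poincar\'e--Birkhoff--Witt theorem \cite[Chapter I, \S2]{Bou}, the map
\[
\sym\colon S(\cg)\to U(\cg),\quad
x_1\cdots x_n\mto\frac{1}{n!}\sum_\sigma x_{\sigma(1)}\cdots x_{\sigma(n)}
\]
is a linear bijection. It is natural in~$\cg$.
We write $\pr\colon S(\cg)\to\cg$ for the projection onto the component of degree one.
Note that in an associative algebra, $[x_1,\ldots,x_n]$ is a sum of $2^{n-1}$ terms
of the form $\pm x_{\sigma(1)}\cdots x_{\sigma(n)}$.

\section{Estimates with labelled arguments}
It is useful to recast~(\ref{adm}) so that the indices of the seminorms need not be consecutive.

\begin{defn}
A \emph{labelling} is an injective map $\ell\colon\{1,\ldots,n\}\to\N$.
Let $E$ be a locally convex space and $q_1\leq q_2\leq\cdots$ be continuous seminorms on~$E$.
A sequence of functions $f_n\colon E^n\to[0,\infty[$ is \emph{controlled by} $(q_i)_{i\in\N}$ if
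\[
f_n(x_1,\ldots,x_n)\leq\prod_{k=1}^n q_{\ell(k)}(x_k)
\]
for all $n\in\N$, $x_1,\ldots,x_n\in E$ and all labellings~$\ell$.
It is \emph{controlled} if such seminorms exist.
\end{defn}

\begin{la}\label{const}
The sequence $(f_n)_{n\in\N}$ is controlled if and only if there are continuous seminorms $r_i$ on $E$
and constants $C_n$ such that
\[
f_n(x_{\sigma(1)},\ldots,x_{\sigma(n)})\leq C_n\,r_1(x_1)\cdots r_n(x_n)
\]
for all $n$, $\sigma$ and $x_1,\ldots,x_n$.
\end{la}
\begin{proof}
For necessity, take $\ell:=\sigma$. For sufficiency, set
\[
q_i:=\max\{1,C_1,\ldots,C_i\}\cdot\max\{r_1,\ldots,r_i\}.
\]
Given a labelling $\ell$, let $\sigma(k)$ be the number of indices $j$ with $\ell(j)\leq\ell(k)$.
Then $\sigma$ is a permutation and $\sigma(k)\leq\ell(k)$. Hence
$f_n(x_1,\ldots,x_n)\leq C_n\prod_k r_{\sigma(k)}(x_k)
\leq\prod_k q_{\sigma(k)}(x_k)\leq\prod_k q_{\ell(k)}(x_k)$.
\end{proof}

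Thus constants depending only on $n$ may be ignored, and $p$ is admissible if and only if
the functions $p([x_1,\ldots,x_n])$ are controlled.

The idea of the next lemma is to split a product at the factor with the smallest label.
It is modelled on the use of the sets $\bigcup_n\bigcup_\sigma V_{\sigma(1)}\cdots V_{\sigma(n)}$
in the theory of topological groups (see \cite{RD} and \cite[Theorem 2.5]{Pes}).

\begin{la}\label{split}
For each continuous seminorm $r$ on a locally convex algebra~$A$,
the functions $(a_1,\ldots,a_n)\mto r(a_1\cdots a_n)$ are controlled.
\end{la}
\begin{proof}
Choose continuous seminorms $r=r_0\leq r_1\leq\cdots$ such that
\[
r_{i-1}(ab)\leq r_i(a)r_i(b)\quad\mbox{and}\quad r_{i-1}(abc)\leq r_i(a)r_i(b)r_i(c)
\]
for all $a,b,c\in A$. We show by induction on $n$ that
$r_j(a_1\cdots a_n)\leq\prod_k r_{\ell(k)}(a_k)$ whenever $j\geq 0$ and all labels exceed~$j$.
For $n=1$ this is clear. For $n\geq2$, let $i=\ell(m)$ be the smallest label. Since $r_j\leq r_{i-1}$,
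\[
r_j(a_1\cdots a_n)\leq r_i(a_1\cdots a_{m-1})\,r_i(a_m)\,r_i(a_{m+1}\cdots a_n),
\]
where the first factor is omitted if $m=1$ and the last if $m=n$.
All labels in the two outer factors exceed~$i$, so the inductive hypothesis applies to them.
\end{proof}

We shall also need to treat a whole sequence of seminorms at once.
The diagonal choice below resembles the one in the proof of \cite[Theorem~A]{Glo}.

\begin{la}\label{diag}
Suppose that all continuous seminorms on $\cg$ are admissible, and let $p_1\leq p_2\leq\cdots$
be continuous seminorms. Then there are continuous seminorms $q_1\leq q_2\leq\cdots$ such that
\[
p_{\min\ell}([x_1,\ldots,x_n])\leq\frac{1}{n!}\prod_{k=1}^n q_{\ell(k)}(x_k)
\]
for all $n$, all $x_1,\ldots,x_n\in\cg$ and all labellings $\ell$, where $\min\ell$ is the smallest label.
\end{la}
\begin{proof}
Let $(q_{j,i})_{i\in\N}$ control the functions $p_j([x_1,\ldots,x_n])$, and define
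$q_i:=i\cdot\max_{j\leq i}q_{j,i}$. For $j:=\min\ell$ we have
$q_{j,\ell(k)}\leq q_{\ell(k)}/\ell(k)$ for each~$k$. As the labels are distinct, their product is at least~$n!$.
\end{proof}

\section{Topologies on tensor algebras and enveloping algebras}\label{secten}
Let $E$ be a locally convex space and $T(E)$ be its algebraic tensor algebra.
Consider the seminorms $P$ on $T(E)$ for which the functions $P(x_1\otimes\cdots\otimes x_n)$ on~$E^n$ are controlled.
This class is closed under sums, positive multiples and passage to smaller seminorms.
It is therefore the class of all continuous seminorms for a locally convex topology,
with which we equip $T(E)$.
The next result identifies this topology with the one that Cuntz~\cite{Cun} defines by a universal property.

\begin{prop}\label{free}
$T(E)$ is a locally convex algebra and the inclusion $E\to T(E)$ is continuous.
If $\phi\colon E\to A$ is a continuous linear map to a locally convex algebra,
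then the homomorphism $\tilde\phi\colon T(E)\to A$ extending $\phi$ is continuous.
\end{prop}
\begin{proof}
For an increasing sequence $q=(q_i)_{i\in\N}$ of continuous seminorms on~$E$,
let $P_q$ be the supremum of all seminorms $P$ with $P(1)\leq1$ whose values on monomials are controlled by~$q$.
It is finite because the monomials span $T(E)$, and the seminorms $P_q$ define the topology.
Put $q_i':=q_{2i}$. We claim that
\begin{equation}\label{mult}
P_q(ab)\leq P_{q'}(a)P_{q'}(b)\quad\mbox{for all $a,b\in T(E)$.}
\end{equation}
First let $a=x_1\otimes\cdots\otimes x_m$ and $b=y_1\otimes\cdots\otimes y_n$, where $m,n\geq 0$,
and let $\ell$ and $\ell'$ be labellings for the two monomials.
The numbers $2\ell(k)-1$ and $2\ell'(k)$ together form a labelling for~$ab$. Hence
\[
P_q(ab)\leq\beta\prod_{k=1}^m q'_{\ell(k)}(x_k),\quad\mbox{where }\;\beta:=\prod_{k=1}^n q'_{\ell'(k)}(y_k).
\]
Keep $b$ and $\ell'$ fixed. By the maximality of $P_{q'}$, the seminorm $a\mto P_q(ab)$
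is at most $\beta P_{q'}$ on all of $T(E)$. Now fix an arbitrary $a\in T(E)$ and apply the same argument
to $b\mto P_q(ab)$. This gives~(\ref{mult}).

The inclusion is continuous as $P_q|_E\leq q_1$.
If $r$ is a continuous seminorm on~$A$ and $(r_i)_{i\in\N}$ is a controlling sequence as in Lemma~\ref{split},
then $(r_i\circ\phi)_{i\in\N}$ controls the values of $r\circ\tilde\phi$ on monomials.
So $\tilde\phi$ is continuous.
\end{proof}

\begin{rem}
The direct sum topology used in~\cite{Glo} is finer than ours, since our seminorms are continuous
on each projective tensor power. By Proposition~\ref{free} and \cite[Theorem~B]{Glo},
the two agree if and only if every sequence of continuous seminorms on~$E$ has an upper bound for~$\preceq$.
\end{rem}

Give $U(\cg)$ and $S(\cg)$ the quotient topologies from $T(\cg)$.
As the quotient maps are open, both are locally convex algebras.
By Proposition~\ref{free}, each continuous Lie algebra homomorphism from~$\cg$ to a locally convex algebra
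extends continuously to $U(\cg)$. The same applies to $S(\cg)$, which is the enveloping algebra for the zero bracket.
So these are the topologies of the introduction.
By construction, \emph{a seminorm $P$ on $U(\cg)$ or $S(\cg)$ is continuous
if and only if the functions $P(x_1\cdots x_n)$ on $\cg^n$ are controlled.}

\begin{la}\label{symm}
$S(\cg)$ is Hausdorff, and the maps $\pr$ and $\sym$ are continuous.
\end{la}
\begin{proof}
Each continuous linear functional on $\cg$ extends to a continuous character of $S(\cg)$.
A non-zero element of $S(\cg)$ is a non-zero polynomial function on $F^*$ for some finite-dimensional $F\sub\cg$.
By the Hahn--Banach theorem, one of these characters does not vanish on it. Hence $S(\cg)$ is Hausdorff.
The map $\pr$ is continuous because it annihilates all monomials of degree at least~$2$.
Finally, a sequence which controls the functions $P(x_1\cdots x_n)$, for a seminorm $P$ on $U(\cg)$,
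also controls the functions $P(\sym(x_1\cdots x_n))$.
\end{proof}

\section{Proof of Theorem A}
We use the following well-known form of the inverse of symmetrization.
For a tuple $I=(i_1,\ldots,i_m)$ of indices, abbreviate $[x_I]:=[x_{i_1},\ldots,x_{i_m}]$.

\begin{la}\label{pbw}
For each $n\in\N$ there are scalars $c_{I_1,\ldots,I_s}$, independent of $\cg$
and $x_1,\ldots,x_n\in\cg$, such that
\begin{equation}\label{pbwf}
\sym^{-1}(x_1\cdots x_n)=\sum c_{I_1,\ldots,I_s}\,[x_{I_1}]\cdots[x_{I_s}]\quad\mbox{in $S(\cg)$.}
\end{equation}
The sum extends over the finitely many lists $I_1,\ldots,I_s$ of non-empty tuples
in which each of $1,\ldots,n$ occurs exactly once.
\end{la}
\begin{proof}
Let $\cf$ be the free Lie algebra on $X_1,\ldots,X_n$. It is spanned by the elements $[X_I]$.
Symmetrization $S(\cf)\to U(\cf)$ preserves the degree in each generator.
Hence $\sym^{-1}(X_1\cdots X_n)$ has degree one in each $X_k$ and is of the asserted form.
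Now apply the homomorphism $X_k\mto x_k$.
\end{proof}

\noindent
{\bf Proof of Theorem A.}
(a)$\Rightarrow$(b): Let $\cg\sub A$. A continuous seminorm $p$ on $\cg$ is dominated by
a continuous seminorm $r$ on~$A$. Let $(r_i)_{i\in\N}$ be a controlling sequence as in Lemma~\ref{split}.
Expanding the bracket, we get
\[
p([x_{\sigma(1)},\ldots,x_{\sigma(n)}])\leq 2^{n-1}r_1(x_1)\cdots r_n(x_n).
\]
So $p$ is admissible, by Lemma~\ref{const}.

(b)$\Rightarrow$(c): By Lemma~\ref{symm}, only the continuity of $\sym^{-1}$ is in question.
Let $P$ be a continuous seminorm on $S(\cg)$, and let $(p_j)_{j\in\N}$ control its values on monomials.
Choose $(q_i)_{i\in\N}$ as in Lemma~\ref{diag}.
Let $\ell$ be a labelling of $\{1,\ldots,n\}$, and consider one summand in~(\ref{pbwf}).
For $t=1,\ldots,s$, let $j_t$ be the smallest label of an index in~$I_t$.
The tuples are disjoint, so $j_1,\ldots,j_s$ are distinct and form a labelling. Therefore
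\[
P([x_{I_1}]\cdots[x_{I_s}])\leq\prod_{t=1}^s p_{j_t}([x_{I_t}])\leq\prod_{k=1}^n q_{\ell(k)}(x_k).
\]
It follows that $P(\sym^{-1}(x_1\cdots x_n))\leq C_n\prod_k q_{\ell(k)}(x_k)$,
with $C_n:=\sum|c_{I_1,\ldots,I_s}|$.
By Lemma~\ref{const}, the seminorm $P\circ\sym^{-1}$ is continuous on $U(\cg)$.

(c)$\Rightarrow$(a): By Lemma~\ref{symm}, $U(\cg)$ is Hausdorff and $\pr\circ\sym^{-1}$ is a continuous
left inverse of the inclusion $\cg\to U(\cg)$. The latter is thus a topological embedding with complemented image.

Finally, let $\cg\sub A$ be metrizable. Choose a countable set $\Gamma$ of continuous seminorms on $A$
whose restrictions define the topology of~$\cg$. After adding countably many more,
we may assume that for each $r\in\Gamma$ there is $r'\in\Gamma$ with $r(ab)\leq r'(a)r'(b)$ for all $a,b\in A$.
The common null space $N$ of $\Gamma$ is then an ideal, and $\Gamma$ makes $A/N$
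a metrizable locally convex algebra in which $\cg$ embeds. Its completion is as required.\Punkt

\begin{prop}\label{general}
Let $\cg$ be any locally convex Lie algebra.
\begin{itemize}
\item[\rm(a)] A continuous seminorm on $\cg$ extends to a continuous seminorm on $U(\cg)$
if and only if it is admissible.
\item[\rm(b)] $U(\cg)$ is Hausdorff if and only if the admissible seminorms separate the points of~$\cg$.
\end{itemize}
\end{prop}
\begin{proof}
(a) Restrictions are admissible, as in the proof of (a)$\Rightarrow$(b) above.
If $p$ is admissible, then $p\circ\pr\circ\sym^{-1}$ extends~$p$.
It is continuous by Lemma~\ref{const}, since $\pr$ retains only the terms with $s=1$ in~(\ref{pbwf}).

(b) Necessity follows from~(a). Conversely, assume that the admissible seminorms separate points,
and let $\cg_0$ be $\cg$ with the topology induced by $U(\cg)$.
By~(a), $\cg_0$ is Hausdorff. It embeds in $U(\cg)/\overline{\{0\}}$, so $U(\cg_0)$ is Hausdorff by Theorem~A.
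As the identity map $U(\cg)\to U(\cg_0)$ is continuous, so is $U(\cg)$.
\end{proof}

\section{Proof of Theorem B}
The first half of the theorem does not use inverses, and we prove it in that generality.

\begin{defn}
An \emph{analytic local monoid} on a Hausdorff locally convex space $E$ is a $\K$-analytic map
$\Omega\times\Omega\to E$, $(x,y)\mto x*y$, where $\Omega\sub E$ is an open $0$-neighbourhood,
such that $x*0=0*x=x$ for $x\in\Omega$, and $(x*y)*z=x*(y*z)$ for $x,y,z$ near~$0$.
Its \emph{tangent Lie algebra} is $E$ with the continuous bracket
\[
[v,w]:=b(v,w)-b(w,v),\quad\mbox{where }\;b(v,w):=\partial_s\partial_t\big|_{s=t=0}\,(sv)*(tw).
\]
\end{defn}
The multiplication of an analytic Lie group, read in a chart, is an analytic local monoid
whose tangent Lie algebra is the Lie algebra of the group (see \cite{Mil}, \cite{Nee}).
In general, the Jacobi identity follows from the next proof.

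\begin{prop}\label{monoid}
The tangent Lie algebra of an analytic local monoid is embeddable.
\end{prop}
\begin{proof}
On a $0$-neighbourhood in $E^n$, the product $z_1*\cdots*z_n$ is defined, smooth
and independent of the bracketing. Hence
\[
m_n(x_1,\ldots,x_n):=\partial_{t_1}\cdots\partial_{t_n}\big|_{t=0}\,(t_1x_1)*\cdots*(t_nx_n)
\]
is a well-defined $n$-linear map, and $m_1$ is the identity.
For each smooth map $h$ on a $0$-neighbourhood in~$E$, the chain rule gives
\[
\partial_s\partial_t\big|_{s=t=0}\,h((sv)*(tw))=d^2h(0)(v,w)+dh(0)(b(v,w)),
\]
and the first term is symmetric in $v$ and $w$.
Take for $h(z)$ a product of $n-1$ factors, one of which is~$z$,
differentiated at~$0$ in the parameters of the other factors. We obtain
\[
m_n(\ldots,v,w,\ldots)-m_n(\ldots,w,v,\ldots)=m_{n-1}(\ldots,[v,w],\ldots).
\]
Thus the linear map $T(E)\to E$ given by the $m_n$ (with $m_0:=0$) vanishes on the ideal $J$ generated by
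the elements $v\otimes w-w\otimes v-[v,w]$, and is the identity on~$E$.
So $E$ injects in $T(E)/J$, whence it is a Lie algebra.
Moreover, $[x_1,\ldots,x_n]$ is a sum of $2^{n-1}$ terms $\pm m_n(x_{\sigma(1)},\ldots,x_{\sigma(n)})$.
By Lemma~\ref{const} and Theorem~A, it remains to show that the functions $p\circ m_n$ are controlled,
for each continuous seminorm $p$ on~$E$.

Let $F:=E$ if $\K=\C$. If $\K=\R$, let $F:=E_\C$ and extend $*$ to a complex analytic map
near $(0,0)\in F\times F$. Choose continuous seminorms $r_0\leq r_1\leq\cdots$ on the complex space~$F$,
with open unit balls $V_i$, such that $p\leq r_0|_E$ and such that $*$ is defined on $V_i\times V_i$ with
\[
V_i*V_i\sub V_{i-1}\quad\mbox{for all $i\in\N$.}
\]
\emph{Claim: If $j\geq0$ and all labels of $\ell$ exceed $j$, then some bracketing of $z_1*\cdots*z_n$ is defined on all of
$V_{2\ell(1)}\times\cdots\times V_{2\ell(n)}$ and takes its values in $V_{2j}$.}

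This is clear for $n=1$. For $n\geq 2$, let $i=\ell(m)$ be the smallest label.
By induction, there are bracketings $u$ of $z_1*\cdots*z_{m-1}$ and $v$ of $z_{m+1}*\cdots*z_n$
with values in $V_{2i}$. As $z_m\in V_{2i}$, we have $(u*z_m)*v\in V_{2i-2}\sub V_{2j}$,
where $u$ or $v$ is omitted if $m=1$ or $m=n$. The claim is proved.

Given $\ell$ and $x_1,\ldots,x_n\in E$, use the claim with $j=0$ and substitute $z_k:=t_kx_k$.
This yields a complex analytic map
\[
f\colon\{t\in\C^n\colon |t_k|\,r_{2\ell(k)}(x_k)<1\mbox{ for all $k$}\}\to V_0.
\]
For small real $t$ the bracketing is immaterial, so
$\partial_{t_1}\cdots\partial_{t_n}f(0)=m_n(x_1,\ldots,x_n)$.
Apply Cauchy's inequality to $\lambda\circ f$, for the linear functionals $\lambda$ on $F$ with $|\lambda|\leq r_0$.
By the Hahn--Banach theorem, we obtain
\[
p(m_n(x_1,\ldots,x_n))\leq\prod_{k=1}^n r_{2\ell(k)}(x_k).
\]
Hence the seminorms $r_{2i}|_E$ control the functions $p\circ m_n$.
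\end{proof}

\begin{rem}
A Hausdorff locally convex algebra is an analytic local monoid under $x*y:=x+y+xy$.
So the embeddable Lie algebras are exactly the subalgebras of tangent Lie algebras of analytic local monoids.
\end{rem}

We turn to $\cg[\ve]$. Its elements are the finite sums $a=\sum_S a_S\,\ve_S$ with $a_S\in\cg$,
where $S$ ranges over the non-empty finite subsets of $\N$ and $\ve_S:=\prod_{i\in S}\ve_i$.
We have $[x\ve_S,y\ve_{S'}]=[x,y]\ve_{S\cup S'}$ if $S$ and $S'$ are disjoint, and the bracket vanishes otherwise.
The topology is defined by the seminorms
\begin{equation}\label{curtop}
\|a\|_p:=\sum_S p_{\min S}(a_S),
\end{equation}
for the increasing sequences $p=(p_j)_{j\in\N}$ of continuous seminorms on~$\cg$.
If $q$ is such a sequence with $p_j([x,y])\leq q_j(x)q_j(y)$ for all~$j$, then $\|[a,b]\|_p\leq\|a\|_q\|b\|_q$.
Thus $\cg[\ve]$ is a locally convex Lie algebra, for every~$\cg$.

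\medskip\noindent
{\bf Proof of Theorem B.}
The first assertion is a special case of Proposition~\ref{monoid}.

Suppose that $\cg[\ve]$ is the Lie algebra of an analytic Lie group. Then it is embeddable.
Regard a continuous seminorm $p$ on $\cg$ as a constant sequence,
and choose seminorms $Q_1,Q_2,\ldots$ on $\cg[\ve]$ which satisfy~(\ref{adm}) for $\|.\|_p$. Then
\[
p([x_{\sigma(1)},\ldots,x_{\sigma(n)}])
=\|[x_{\sigma(1)}\ve_{\sigma(1)},\ldots,x_{\sigma(n)}\ve_{\sigma(n)}]\|_p
\leq\prod_{i=1}^nQ_i(x_i\ve_i).
\]
As $x\mto Q_i(x\ve_i)$ is a continuous seminorm on~$\cg$, we see that $p$ is admissible.
So $\cg$ is embeddable.

Conversely, let $\cg$ be embeddable. Finitely generated subalgebras of $\cg[\ve]$ are nilpotent.
Hence the Baker--Campbell--Hausdorff series $a*b:=\sum_nH_n(a,b)$ is a finite sum at each point,
and makes $\cg[\ve]$ a group with inversion $a\mto-a$.
Since $H_2(a,b)=\frac12[a,b]$, it suffices to show that $*$ is analytic.
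We may assume that $\K=\C$, because in the real case $\cg_\C$ is embeddable and $\cg_\C[\ve]=(\cg[\ve])_\C$.

Given $p=(p_j)_{j\in\N}$, choose $q=(q_i)_{i\in\N}$ as in Lemma~\ref{diag}.
If $S_1,\ldots,S_n$ are disjoint, then $\ell(k):=\min S_k$ is a labelling with
$\min\ell=\min(S_1\cup\cdots\cup S_n)$. Expanding multilinearly, we deduce that
\[
\|[a_1,\ldots,a_n]\|_p\leq\frac{1}{n!}\,\|a_1\|_q\cdots\|a_n\|_q\quad\mbox{for all $a_1,\ldots,a_n\in\cg[\ve]$.}
\]
By Dynkin's formula \cite[Chapter II, \S6]{Bou}, $H_n(a,b)$ is a linear combination of brackets
$[a_1,\ldots,a_n]$ with $a_k\in\{a,b\}$, and the absolute values of the coefficients have sum at most
\[
\sum_{s\geq1}\;\sum_{\substack{n_1,\ldots,n_s\geq1\\ n_1+\cdots+n_s=n}}\frac{2^n}{n_1!\cdots n_s!}\leq4^n.
\]
So $\|H_n(a,b)\|_p\leq(4R)^n/n!$ if $\|a\|_q,\|b\|_q<R$.
The series therefore converges locally uniformly with respect to $\|.\|_p$, for each~$p$, and $*$ is continuous.
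It is also polynomial on each affine line.
A continuous map which is analytic on lines and takes values in a complete space is complex analytic~\cite{BS}.
Thus $*$ is analytic as a map to the completion of $\cg[\ve]$.
Being polynomial on lines, it has Taylor polynomials with values in $\cg[\ve]$, and so it is analytic as a map to $\cg[\ve]$.\Punkt

\section{Proof of Theorem C}
In a locally convex algebra, the powers of an inner derivation satisfy estimates with one fixed seminorm.
Such operators are called topologizable~\cite{Zel}, and differentiation on $C^\infty(\R)$
is known not to be of this kind \cite[Example 10]{GW}.
Without convexity, the binomial expansion of the $n$-th power has too many terms to be estimated.
On eigenvectors, B\'ezout's identity reduces their number to two.

\begin{la}\label{bezout}
Let $\cg$ be a complex locally convex Lie algebra and $x,y_1,y_2,\ldots\in\cg$.
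Assume that $[x,y_m]=\lambda_my_m$ with $|\lambda_m|\to\infty$, and that for each continuous seminorm $q$
there is $N\in\N$ such that $q(y_m)\leq|\lambda_m|^N$ for large~$m$.
Then $\phi(y_m)\to0$ for every continuous Lie algebra homomorphism $\phi$ from $\cg$ to a complex topological algebra~$A$.
\end{la}
\begin{proof}
Given a $0$-neighbourhood $W\sub A$, choose a $0$-neighbourhood $V$ with $VVV+VVV\sub W$.
There is a continuous seminorm $q$ on $\cg$ whose closed unit ball is mapped into~$V$.
Take $N$ as in the hypothesis and put $n:=N+2$.
As $z^n$ and $(z+1)^n$ are coprime, there are polynomials $u$ and $v$ with
\[
(z+1)^nu(z)+v(z+1)z^n=1.
\]
For large $m$, write $\lambda:=\lambda_m$, $a:=\phi(x)$, $b:=\phi(y_m)$ and $c:=\lambda^{-1}a$.
Then $cb=b(c+1)$, whence $f(c)b=bf(c+1)$ for all polynomials~$f$. Therefore
\begin{eqnarray*}
b&=&c^n\,b\,u(c)+v(c)\,b\,c^n\\
&=&(\lambda^{-1}a^n)(\lambda^{-N}b)(\lambda^{-1}u(c))+(\lambda^{-1}v(c))(\lambda^{-N}b)(\lambda^{-1}a^n).
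\end{eqnarray*}
The middle factors lie in $V$ for large~$m$. The outer factors tend to $0$ as $m\to\infty$,
since $a$, $n$, $u$ and $v$ are fixed. Hence $\phi(y_m)\in W$ eventually.
\end{proof}

For part~(b) of Theorem~C we prove a criterion which does not require compactness.
If $K\sub M$ is compact, let $\|y\|_{K,k}$ be the supremum over $K$ of the norm of the $k$-jet of $y\in\cV(M)$,
for a fixed choice of bundle norms.

\begin{prop}\label{trans}
Let $M$ be a finite-dimensional smooth manifold. A transitive Lie subalgebra $\cg\sub\cV(M)$ is embeddable
if and only if, for each compact $K\sub M$, there is a continuous seminorm $q$ on $\cg$ with
$\|.\|_{K,k}\preceq q$ on $\cg$ for all~$k$. Sufficiency holds without transitivity.
\end{prop}
\begin{proof}
If the condition holds, then the Leibniz rule gives
\[
\|[x_1,\ldots,x_n]\|_{K,k}\leq C\prod_{i=1}^n\|x_i\|_{K,k+n}\leq C'\prod_{i=1}^nq(x_i),
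\]
with constants depending on $K$, $k$ and $n$. So Lemma~\ref{const} and Theorem~A apply.

Conversely, let $\cg$ be embeddable. By transitivity, $K$ is a finite union of compact sets near each of which
some $x_1,\ldots,x_d\in\cg$ form a frame. We may assume that $K$ is one of these sets.
Write $y=\sum_jy^jx_j$ and $[x_i,x_l]=\sum_jc_{il}^jx_j$ near~$K$.
The $j$-th component of $[x_i,y]$ is $x_iy^j+\sum_lc_{il}^jy^l$.
By induction, each derivative $x_{i_1}\cdots x_{i_k}y^j$ is a linear combination of components of brackets
$[x_{j_1},\ldots,x_{j_l},y]$ with $0\leq l\leq k$, whose coefficients are smooth and independent of~$y$.
Hence $\|y\|_{K,k}$ is bounded by a constant times the sum of the finitely many numbers
$\|[x_{j_1},\ldots,x_{j_l},y]\|_{K,0}$.
Now let $(q_i)_{i\in\N}$ control the brackets with respect to $\|.\|_{K,0}$.
Giving $y$ the label~$1$, we find that $\|.\|_{K,k}\preceq q_1$ for all~$k$.
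\end{proof}

\noindent
{\bf Proof of Theorem C.}
(a) After complexifying source and target, we have a continuous homomorphism $\phi$ from $\cV(M)_\C$
to a Hausdorff complex topological algebra. Let $\ck$ be its kernel, and $a\in M$.

We first find a real vector field $z\in\ck$ with $z(a)\neq0$.
The point $a$ has an open neighbourhood diffeomorphic to $\bS^1\times B$, with $B$ an open ball in $\R^{\dim M-1}$.
Indeed, take the component of $a$ if $\dim M=1$, and a tubular neighbourhood of a round circle in a chart otherwise.
Let $\theta$ be the angular coordinate. Choose real functions $f,\chi\in C^\infty_c(B)$ such that
$f$ does not vanish at the $B$-coordinate of~$a$ and $\chi f=f$. Put
\[
x:=\chi\,\partial_\theta\quad\mbox{and}\quad y_m:=f\,e^{im\theta}\partial_\theta\quad\mbox{for $m\in\Z$,}
\]
extended by zero. Then $[x,y_m]=im\,y_m$, and each $C^k$-norm of $y_m$ grows polynomially in~$m$.
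By Lemma~\ref{bezout}, $\phi(y_{\pm m})\to0$ as $m\to\infty$.
Let $z:=f^2\partial_\theta$. Since $[y_{-m},y_m]=2im\,z$, we get
$\phi(z)=(2im)^{-1}[\phi(y_{-m}),\phi(y_m)]\to0$. Hence $z\in\ck$.

The rest is a standard argument about ideals of vector fields (cf.\ \cite{SP}).
Choose coordinates $\xi_1,\ldots,\xi_d$ on a neighbourhood $Q$ of $a$ in which $z=\partial_1$,
and a relatively compact open neighbourhood $Q'$ of $a$ in~$Q$.
For $h\in C_c^\infty(Q)$, the field $[z,h\partial_j]=(\partial_1h)\partial_j$ lies in~$\ck$.
So there are $u_j,v_j\in\ck$ which agree on $Q'$ with $\partial_j$ and $\xi_1\partial_j$, respectively.
For $g\in C^\infty_c(Q')$, we have
\[
[g\partial_1,v_j]-[\xi_1g\partial_1,u_j]=(1+\delta_{1,j})\,g\partial_j.
\]
Thus $\ck$ contains all vector fields with compact support in~$Q'$.
As $a$ was arbitrary, a finite partition of unity shows that $\phi=0$.

(b) Finite-dimensional Lie algebras are embeddable, by Ado's theorem.
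If $\cg$ is transitive and embeddable, then Proposition~\ref{trans} with $K=M$ provides $m$ such that
$\|.\|_{M,m+1}\preceq\|.\|_{M,m}$ on~$\cg$.
By Ascoli's theorem, the unit ball of the normed space $(\cg,\|.\|_{M,m})$ is precompact.
So $\cg$ has finite dimension.\Punkt

\begin{cor}\label{diff}
Let $M$ be a compact manifold and $G$ be a real or complex analytic Lie group.
Then every continuous homomorphism $\cV(M)\to L(G)$ is zero, and every smooth homomorphism $\Diff(M)_0\to G$ is trivial.
No infinite-dimensional transitive subalgebra of $\cV(M)$ embeds topologically in $L(G)$.
\end{cor}
\begin{proof}
Combine Theorems~B and~C. A smooth homomorphism with vanishing derivative at the identity
has vanishing derivative everywhere, and so is constant on the identity component.
\end{proof}

\section{Proof of Theorem D}
A \emph{tree} on $\N$ is a non-empty set $T$ of finite sequences in $\N$ which is closed under
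passage to initial segments. An \emph{infinite branch} is an infinite sequence all of whose
finite initial segments lie in~$T$. Trees are topologized by pointwise convergence of characteristic functions.

Given $T$, let $\cF$ consist of the empty set and all sets $\{m_1<\cdots<m_s\}\sub\N$ such that
\[
s\leq m_1,\quad\mbox{or there is $(t_1,\ldots,t_s)\in T$ with $t_i\leq m_i$ for all $i$.}
\]
The first alternative describes the Schreier sets.
The family $\cF$ contains all singletons and is closed under passage to subsets.
For finite $S\sub\N$, let $c(S)$ be the least number of members of $\cF$ needed to cover~$S$, with $c(\emptyset)=0$.

Let $\cB$ be the set of symbols $x_m^{d,R}$ and $y_S^{d,R}$, for $m,d,R\in\N$ and finite $S\sub\N$.
Let $\ch$ be the vector space with basis~$\cB$. Define
\[
[x_m^{d,R},y_S^{d,R}]=-[y_S^{d,R},x_m^{d,R}]:=y_{S\cup\{m\}}^{d,R},
\]
and let all other brackets of basis vectors be zero.
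The $x$'s act on the span of the $y$'s by commuting operators, so $\ch$ is a metabelian Lie algebra.
For $k\in\N$, we call
\[
\mbox{$x_m^{d,R}$ \emph{$k$-small} if $m>k$,}\qquad\mbox{$y_S^{d,R}$ \emph{$k$-small} if $k+c(S)\leq d$.}
\]
For a basis vector $b$ with upper indices $(d,R)$, put $w_k(b):=1$ if $b$ is $k$-small, and $w_k(b):=R$ otherwise.
Let $p_k$ be the $\ell^1$-norm on $\ch$ with the weight $w_k$.
Then $p_1\leq p_2\leq\cdots$, and $\cg_T$ is the completion of $\ch$ with respect to these norms.

\begin{la}\label{test}
Let $n\geq2$ and $k,k_1,\ldots,k_n\in\N$. Suppose that
\begin{equation}\label{cover}
c(\{m_i\colon i\neq j\})\leq k_j-k
\end{equation}
for each $j\leq n$ and each choice of integers $m_i>k_i$ for $i\neq j$.
Then $p_k([a_1,\ldots,a_n])\leq p_{k_1}(a_1)\cdots p_{k_n}(a_n)$ for all $a_1,\ldots,a_n\in\ch$.
\end{la}
\begin{proof}
As we are dealing with $\ell^1$-norms, we may assume that the $a_i$ are basis vectors with non-zero bracket.
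Then they have the same upper indices $(d,R)$, which we suppress.
Exactly one of them is of the form $a_j=y_S$, and the others are $a_i=x_{m_i}$.
The bracket is $\pm y_{S\cup F}$ with $F:=\{m_i\colon i\neq j\}$, and its weight is at most~$R$.
If some $a_i$ is not $k_i$-small, then the right hand side of the assertion is at least~$R$.
Otherwise $m_i>k_i$ for all $i\neq j$, and $k_j+c(S)\leq d$. By~(\ref{cover}),
\[
k+c(S\cup F)\leq k+c(F)+c(S)\leq k_j+c(S)\leq d.
\]
So $y_{S\cup F}$ is $k$-small, and both sides equal~$1$.
\end{proof}

\noindent
{\bf Proof of Theorem D.}
(a) Let one of $k_1,\ldots,k_n$ be $k+1$ and all others be $k+n$. We verify~(\ref{cover}).
If $k_j=k+n$, then $n-1$ singletons suffice as a cover.
If $k_j=k+1$, then the set in question has fewer than $n$ elements, all larger than~$n$, and so belongs to~$\cF$.
For $n=2$, Lemma~\ref{test} now shows that the bracket is continuous and thus extends to~$\cg_T$.
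For general $n$, it gives~(\ref{oneslot}) with $p=p_k$, $q=p_{k+1}$ and $r=p_{k+n}$.

(b) Let $(t_i)_{i\in\N}$ be an infinite branch of~$T$. Given $k$, put $\kappa_i:=k+t_1+\cdots+t_i$.
We show that the norms $p_{\kappa_i}$ control the functions $p_k([a_1,\ldots,a_n])$. The case $n=1$ is trivial.
For $n\geq2$ and a labelling $\ell$, let $k_i:=\kappa_{\ell(i)}$.
Since $k_j-k\geq1$, it suffices by Lemma~\ref{test} to see that the set $F$ occurring in~(\ref{cover}) belongs to~$\cF$.
Write $F=\{\mu_1<\cdots<\mu_s\}$ and let $h\leq s$.
The numbers $\mu_1,\ldots,\mu_h$ are of the form $m_i$ for $h$ distinct indices~$i$,
and one of these has $\ell(i)\geq h$. For this index, $\mu_h\geq m_i>\kappa_{\ell(i)}\geq t_h$.
Since $(t_1,\ldots,t_s)\in T$, we have $F\in\cF$. So each $p_k$ is admissible, and $\cg_T$ is embeddable.

Conversely, let $\cg_T$ be embeddable. Then the functions $p_1([a_1,\ldots,a_n])$ are controlled by seminorms
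$q_i\leq C_ip_{k_i}$. Put $d:=k_1$, choose $m_1<m_2<\cdots$ with $m_i>k_{i+1}$, and let $F_n:=\{m_1,\ldots,m_n\}$.
In the bracket
\[
y_{F_n}^{d,R}=[x_{m_1}^{d,R},\ldots,x_{m_n}^{d,R},y_\emptyset^{d,R}],
\]
give the last entry the label $1$ and the $i$-th entry the label $i+1$.
Each entry has weight $1$ in the corresponding norm, so $w_1(y_{F_n}^{d,R})\leq C_1\cdots C_{n+1}$ for all~$R$.
Taking $R$ large, we conclude that $1+c(F_n)\leq d$.
Hence each $F_n$ has a colouring with $d$ colours whose colour classes lie in~$\cF$.
By K\"onig's lemma, $\{m_i\colon i\in\N\}$ has a colouring with $d$ colours
such that all finite monochromatic sets lie in~$\cF$.
One colour class is infinite, say $\{\mu_1<\mu_2<\cdots\}$.
For $s>\mu_1$, the set $\{\mu_1,\ldots,\mu_s\}$ can belong to $\cF$ only by the second alternative.
So the sequences $(t_1,\ldots,t_s)\in T$ with $t_i\leq\mu_i$ for all $i$ form an infinite, finitely branching tree.
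By K\"onig's lemma again, $T$ has an infinite branch.

Each weight $w_k(b)$ depends on the membership in $T$ of only finitely many sequences.
So $T\mto(w_k(b))_{k,b}$ is a continuous map to $\N^{\N\times\cB}$.
The trees with an infinite branch do not form a Borel set \cite[27.1]{Kec}, and the last assertion follows.\Punkt

\section{Some embeddable Lie algebras}\label{secexs}
Subalgebras, direct products and completions of embeddable Lie algebras are obviously embeddable.
Theorem~A yields two further permanence properties.

\begin{cor}\label{perm}
Let $\cg$ be a locally convex Lie algebra.
\begin{itemize}
\item[\rm(a)] If $\cg$ is embeddable, then so is $\cg/\cn$ for each closed ideal~$\cn$.
\item[\rm(b)] If $\cg/\cz$ is embeddable for a closed central ideal $\cz$, then so is~$\cg$.
\end{itemize}
\end{cor}
\begin{proof}
(a) Pull a continuous seminorm on $\cg/\cn$ back to~$\cg$, and take the infimum in~(\ref{adm})
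over the representatives of each coset $x_i+\cn$.

(b) The bracket of $\cg$ factors through a continuous bilinear map on $\cg/\cz\times\cg/\cz$.
So for each continuous seminorm $p$ on $\cg$, there is a continuous seminorm $r$ on $\cg/\cz$
with $p([x,y])\leq r(x+\cz)\,r(y+\cz)$.
Let $(r_i)_{i\in\N}$ control the brackets of $\cg/\cz$ with respect to~$r$. Then $r\leq r_i$ for all~$i$,
and the seminorms $q_i(x):=p(x)+r_i(x+\cz)$ satisfy~(\ref{adm}).
\end{proof}

Part~(b) has no analogue for embeddings in Banach algebras. A Banach--Lie algebra acts faithfully on itself
modulo its centre, but the non-enlargeable Lie algebras of van Est and Korthagen~\cite{EK}
have no faithful continuous representation in a Banach algebra.

\begin{example}
By Lemma~\ref{const}, $\cg$ is embeddable if for each continuous seminorm $p$
there are a continuous seminorm $q$ and constants $C_n$ with
\begin{equation}\label{weakae}
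p([x_1,\ldots,x_n])\leq C_n\,q(x_1)\cdots q(x_n)\quad\mbox{for all $n$.}
\end{equation}
The Lie algebras of~\cite{ESW} satisfy this with $C_n=1$.
Since each iterated bracket is continuous, (\ref{weakae}) also holds if every sequence of continuous
seminorms has an upper bound for $\preceq$. By~\cite{Glo}, this covers all Lie algebras on Silva spaces,
such as the real analytic vector fields on a compact real analytic manifold.
The holomorphic vector fields on a complex manifold are embeddable as well,
by Cauchy's estimates and Proposition~\ref{trans}.

However, (\ref{weakae}) is not necessary. Let $L^\omega:=\bigcap_{1\leq s<\infty}L^s[0,1]$ be the algebra of Arens~\cite{Are}.
The Lie algebra $\mathfrak{gl}_2(L^\omega)$ is embeddable by definition.
With the matrix units $E_{ij}$, the bracket $[fE_{11},\ldots,fE_{11},fE_{12}]$ of length $n$ equals $f^nE_{12}$.
So (\ref{weakae}) would give an exponent $s$ with $\|.\|_{L^n}\preceq\|.\|_{L^s}$ for all~$n$, which is false.
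\end{example}

\begin{example}
Let $\omega\colon\Z\to[0,\infty[$ be even and subadditive, with $\omega(m)\geq\log(1+|m|)$.
Put $e_m:=e^{im\theta}\partial_\theta$, and let $\cV_\omega$ be the Fr\'echet--Lie algebra of all
complex vector fields $x=\sum_ma_me_m$ on the circle such that
\[
p_k(x):=\sum_{m\in\Z}|a_m|\,e^{k\omega(m)}<\infty\quad\mbox{for all $k\in\N$.}
\]
For $\omega(m)=\log(1+|m|)$ we obtain $\cV(\bS^1)_\C$. We claim that
\[
\mbox{$\cV_\omega$ is embeddable}\quad\Longleftrightarrow\quad\lim_{m\to\infty}\frac{\omega(m)}{\log m}=\infty.
\]
The bracket $[e_{m_1},\ldots,e_{m_n}]$ is $e_{m_1+\cdots+m_n}$ times a scalar of absolute value at most
$\prod_i(1+|m_i|)^n$. If the limit is infinite, then $(1+|m|)^n\leq D_ne^{\omega(m)}$ for suitable constants~$D_n$.
Hence (\ref{weakae}) holds with $p=p_k$ and $q=p_{k+1}$.
Conversely, let $p_1$ be admissible, with $q_1\preceq p_k$ in~(\ref{adm}).
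Apply this estimate to $[e_0,\ldots,e_0,e_m]=(im)^ne_m$, giving $e_m$ the label~$1$.
We obtain $m^n\leq D_n'\,e^{k\omega(m)}$ for all $m,n\in\N$.
So $\liminf_{m\to\infty}\omega(m)/\log m\geq n/k$ for every~$n$.
\end{example}

\begin{example}
Let $\ck$ be a finite-dimensional non-abelian complex Lie algebra.
The loop algebra $C^\infty(\bS^1,\ck)$ satisfies~(\ref{weakae}), so it and its central extensions are embeddable.
Once the rotation generator $\partial_\theta$ is adjoined, there is no injective continuous homomorphism $\phi$
to a Hausdorff topological algebra. Indeed, for $v,w\in\ck$, Lemma~\ref{bezout} gives
\[
\phi([v,w])=[\phi(e^{im\theta}v),\phi(e^{-im\theta}w)]\to0\quad\mbox{as $m\to\infty$,}
\]
so that $\phi$ vanishes on $[\ck,\ck]$.
\end{example}

\end{document}
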